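# Lyapunov operator in the quantum approach to dynamical systems

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the exponential growth rate of momentum in the quantum (Koopman–von Neumann) extension of a classical dynamical system. The observable $t^{-1}\ln|P(t)|$ converges to a self-adjoint operator $\Lambda$ on every square-integrable state supported on Lyapunov regular points. No linearization, invariant measure, hyperbolicity or mixing is assumed. We identify all spectral subspaces of $\Lambda$ and prove that $\Lambda\prod_i(\Lambda+\lambda_i)=0$, where $\lambda_i$ are the Lyapunov exponents. For the logistic model, the Van der Pol oscillator and the Lorenz attractor, $\Lambda$ is the strongest contraction rate. This gives the sharp exponential threshold for Fourier and Fock truncations in quantum simulators. For smooth incompressible flows, we replace the known upper bound on the growth of the logarithmic Sobolev norm by an exact formula.

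## 1. INTRODUCTION

The Hilbert space description of classical dynamics goes back to Koopman in 1931 [1]. In 2019 Bogdanov, Bogdanova, Fastovets and Lukichev [2] applied it to dissipative systems and proposed to obtain Lyapunov exponents from the momentum representation. Their argument follows a narrow Gaussian packet: contraction in a coordinate causes expansion in the conjugate momentum. In a chaotic system, a packet of width $\sigma$ stays approximately Gaussian only for a time of order $\ln(1/\sigma)$. Later it folds, and its layers interfere in the momentum representation. The argument therefore leaves open the behavior of a fixed state as $t\to\infty$. This behavior also matters for quantum simulation [3], where growing momenta eventually leave any finite grid [4].

Most earlier results concern incompressible dynamics. Peres and Terno [5] observed exponential growth of the number of occupied modes. Pattanayak and Brumer [6] related the second moment of the wavenumber to a generalized Lyapunov exponent, which is sensitive to atypical trajectories. Rigorous localization of Fourier mass is known for perturbations of the cat map [7] and for strong random shears [8]. For general flows, Léger [9] bounded the logarithmic moment of the wavenumber. The closest general result we know is due to Brué, Colombo and Johansson [10], who bound the growth rate of this moment from above by a multiple of the averaged extreme Lyapunov exponent.

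Here we prove that the growth rate has a limit distribution and compute it, for both conservative and dissipative systems in any dimension. The answer is not always the extreme exponent. It depends on how the state varies between trajectories that approach each other exponentially. The lower bound on momentum adapts the weak-limit form of Hopf's argument [11]. The matching upper bound is the main step. It uses the Lyapunov–Perron method and a volume comparison in the spirit of the classical proofs of absolute continuity (see [12]), within an argument that lowers any non-optimal bound on the growth rate.

## 2. QUANTUM ENSEMBLES AND THE LYAPUNOV OPERATOR

Let the phase space $M$ be $\mathbb R^n$ or the torus $\mathbb T^n$. As in [2], the system $\dot x=F(x,t)$ is extended to the Schrödinger equation

$$i\partial_t\psi=\tfrac12\sum_j(F_jP_j+P_jF_j)\psi,\qquad P_j=-i\partial_{x_j}.\tag{1}$$

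If $\Phi_t$ is the flow and $J_t=|\det D\Phi_t|$, the unitary evolution is

$$(U_t\psi)(\Phi_tx)=J_t(x)^{-1/2}\psi(x).\tag{2}$$

We assume that $F$ is continuous, with bounded continuous first and second derivatives in $x$. Write $\Phi_{t,u}=\Phi_u\circ\Phi_t^{-1}$ and $f_u=\Phi_{u,u+1}$. Then, for some $L\ge2$,

$$\|Df_u\|,\ \|Df_u^{-1}\|,\ \|D^2f_u\|\le L.\tag{3}$$

The results also hold, at integer times, for any sequence of $C^2$ diffeomorphisms satisfying (3). Evolution over a time at most one is uniformly bounded on the Sobolev space $H^1$, so

$$\|U_t\psi\|_{H^1}\le e^{C_0t}\|\psi\|_{H^1},\qquad t\ge1.\tag{4}$$

The observable of interest and its spectral projections are

$$\Lambda_t=\frac1t\,U_t^*\ln\max(1,|P|)\,U_t,\qquad E_t(a)=U_t^*\,\mathbf 1_{\{|P|\le e^{at}\}}\,U_t,\quad a\ge0.\tag{5}$$

A point $x$ is *regular* if the singular values $s_1\ge\dots\ge s_n$ of $D\Phi_t(x)$ have limits $\lambda_i(x)=\lim t^{-1}\ln s_i$. Let $X$ be the Borel set of regular points. We regard $L^2(X)$ as a subspace of $L^2(M)$, with Lebesgue measure.

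For $a\ge0$, write $x\sim_ay$ if

$$\limsup_{t\to\infty}t^{-1}\ln|\Phi_tx-\Phi_ty|<-a.$$

For such a pair, the limit $\Delta(x,y)=\lim J_t(y)/J_t(x)$ exists in $(0,\infty)$, because the functions $\ln|\det Df_u|$ are uniformly Lipschitz. Let $\mathcal H_a$ consist of those $\psi\in L^2(X)$ for which there is a null set $S$ such that

$$\psi(y)=\Delta(x,y)^{1/2}\psi(x)\quad\text{whenever }x,y\in X\setminus S\text{ and }x\sim_ay.\tag{6}$$

By (2), this says that the amplitudes on the two trajectories become asymptotically equal.

The subspace $\mathcal H_a$ is closed, as one sees by passing to almost everywhere convergent subsequences. It contains the positive and negative parts of the real and imaginary parts of its elements. The family $\mathcal H_a$ increases with $a$. It is right-continuous, since $\sim_a$ is the union of the relations $\sim_{a+1/k}$. It equals $L^2(X)$ for $a\ge\ln L$.

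Hence there is a unique bounded self-adjoint operator $\Lambda\ge0$ on $L^2(X)$ such that $\mathbf 1_{[0,a]}(\Lambda)$ is the orthogonal projection onto $\mathcal H_a$. We call it the *Lyapunov operator*.

**Theorem.** *For every $\psi\in L^2(X)$ and every bounded continuous function $\varphi$,*

$$\lim_{t\to\infty}\|\varphi(\Lambda_t)\psi-\varphi(\Lambda)\psi\|=0.\tag{7}$$

*The operator $\Lambda$ commutes with multiplication by each $\lambda_i(x)$, and*

$$\Lambda\prod_{i=1}^n(\Lambda+\lambda_i)=0,\qquad \Lambda\ge-\frac1n\sum_{i=1}^n\lambda_i.\tag{8}$$

In particular, the distribution of the measured growth rate converges to the spectral measure of $\Lambda$ in the initial state.

Different factors in (8) can occur in one system. Consider a product of two hyperbolic automorphisms of $\mathbb T^2$ with contraction rates $\mu_1<\mu_2$. A plane wave with momentum $(p_1,p_2)$ has $\Lambda=\mu_2$ if $p_2\ne0$, has $\Lambda=\mu_1$ if $p_2=0\ne p_1$, and has $\Lambda=0$ otherwise.

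## 3. DYNAMICS NEAR A REGULAR TRAJECTORY

Time is an integer in this section. On the torus, differences of nearby points are computed in lifts. We use two results of Ruelle on products of matrices that are bounded and have bounded inverses.

* If $x\in X$, then $\Gamma=\lim(D\Phi_t^{\mathsf T}D\Phi_t)^{1/2t}$ exists and has eigenvalues $e^{\lambda_i}$. Its eigenvectors $e_i$ satisfy $t^{-1}\ln|D\Phi_te_i|\to\lambda_i$ [13, Proposition 1.3].
* Regularity and the exponents are preserved by exponentially decaying perturbations of the factors that keep them invertible [13, Theorem 4.1]. The smallness condition there can be met by changing finitely many factors, which does not affect the limits.

For $x\in X$, put $R_t=D\Phi_t(x)\Gamma^{-t}$. The numbers $|R_te_i|$ and $|\det R_t|$ are $e^{o(t)}$. By Cramer's rule,

$$\|R_t^{\pm1}\|\le\omega_t,\qquad \omega_t=e^{o(t)}\ \text{nondecreasing}.\tag{9}$$

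Call a compact set $K\subset X$ *uniform* if one sequence $\omega_t$ serves for all its points. By Egorov's theorem, for any $\psi\in L^2(X)$ there are uniform sets carrying all but an arbitrarily small part of $|\psi|^2dx$.

Let $x_u=\Phi_ux$ and $A_u=Df_u(x_u)$. The difference $d_u$ between another trajectory and $x_u$ satisfies

$$d_{u+1}=A_ud_u+N_u(d_u),\qquad |N_u(d)|\le L|d|^2,\quad\|DN_u(d)\|\le L|d|.\tag{10}$$

The linear propagator from time $v$ to time $u$ is $A(u,v)=R_u\Gamma^{u-v}R_v^{-1}$. For $c>0$, let $\pi_v=R_v\mathbf 1_{(0,e^{-c}]}(\Gamma)R_v^{-1}$. This projects onto the directions with $\lambda_i\le-c$. Define

$$G(u,v)=\begin{cases}A(u,v)\pi_v,&u\ge v,\\-A(u,v)(I-\pi_v),&u<v.\end{cases}$$

For all $u,v\ge0$ we then have

$$\|G(u,v)\|\le\omega_u\omega_ve^{-c(u-v)},\qquad G(u+1,v)-A_uG(u,v)=\delta_{u+1,v}I.\tag{11}$$

**Lemma 1.** *Let $x\in X$, $y\ne x$ and $x\sim_0y$. Then $y\in X$, and $y$ has the same exponents as $x$. Moreover, $\limsup t^{-1}\ln|\Phi_tx-\Phi_ty|$ is one of these exponents.*

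*Proof.* The first assertion is the perturbation result quoted above. Denote the upper limit by $-b$, so that $0<b\le\ln L$. Take $c=3b/2$ and a large $t$. By (10) and (11), the series $\sum_{v\ge t}G(u,v+1)N_v(d_v)$ converges and is $O(\omega_ue^{-3bu/2})$. Subtracting it from $d_u$ gives, for $u\ge t$, a solution of the linear equation with upper exponential rate $-b$. By (9), every nonzero linear solution has one of the rates $\lambda_i$. ∎

The next lemma linearizes a set of trajectories that stay close together, with errors independent of how long they do so. Fix $a>0$. For $s>t$, put

$$\operatorname{dist}_{t,s}(z,z')=\max_{t\le u\le s}e^{au}|\Phi_{t,u}z-\Phi_{t,u}z'|.$$

Let $B(z)$ be the closed unit ball about $z$ in this metric. Its linear counterpart is the symmetric convex body

$$C(z)=\{q\in\mathbb R^n:\ e^{au}|D\Phi_{t,u}(z)q|\le1\text{ for }t\le u\le s\}.$$

We write $|B|$ for volume and set $\theta=e^{-at/2}$. The total variation distance $d_{TV}$ between two distributions is the largest difference between the probabilities they give to an event.

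**Lemma 2.** *Let $K$ be uniform. The following hold for all large $t$, uniformly in $s>t$ and $z\in\Phi_tK$.*

*(a) If $z'\in B(z)$, then $|B(z')|\le(1+O(\theta))|B(z)|$.*

*(b) There is a map $h:B(z)\to\mathbb R^n$ with $|h(z')-(z'-z)|\le e^{-3at/2}$. It sends the uniform distribution on $B(z)$ to within $O(\theta)$, in total variation, of the uniform distribution on $C(z)$.*

*Proof.* Give sequences $d=(d_t,\dots,d_s)$ the norm $\|d\|=\max e^{au}|d_u|$. Along the trajectory of $z$, take $c=3a/2$ and define

$$(Td)_u=\sum_{v=t}^{s-1}G(u,v+1)N_v(d_v).$$

Suppose $\|d\|\le3$. In the coordinates $e^{au}d_u$, the $(u,v)$ block of $DT$ has norm at most

$$3Le^{3a/2}\,\omega_u\omega_{v+1}\,e^{-au/2}e^{-av/2}.$$

The sum over all $u,v\ge t$ is $e^{-at+o(t)}$, which is at most $\theta$ for large $t$. So $T$ is $\theta$-Lipschitz on this ball, and $DT$ has trace norm at most $n\theta$. The inequality $|\det(I-Y)-1|\le e^{\|Y\|_{\rm tr}}-1$ gives

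$$\det(I-DT)=1+O(\theta),\tag{12}$$

independently of $s$.

For $\operatorname{dist}_{t,s}(z,z')<3$, let $d$ be the difference of the two trajectories and put $h(z')=(d-Td)_t$. By (10) and (11), $d-Td$ is the linear solution with initial value $h(z')$. The Lipschitz bound shows that $h$ is injective and gives the pointwise estimate in (b). It also gives

$$h(B(z'))\subset h(z')+(1+\theta)C(z),\qquad z'\in B(z).\tag{13}$$

Conversely, let $\ell$ be a linear solution with $\|\ell\|\le1-\theta$. The contraction principle solves $d=\ell+Td$ in the unit ball, and this $d$ satisfies (10). Hence

$$h(B(z))\supset(1-\theta)C(z).\tag{14}$$

To find the Jacobian of $h$, consider the maps

$$\mathcal L(d)=\big(d_t,(d_{u+1}-A_ud_u)_{t\le u<s}\big),$$

$$\mathcal F(d)=\big(d_t,(d_{u+1}-A_ud_u-N_u(d_u))_{t\le u<s}\big).$$

Both are triangular diffeomorphisms with Jacobian one. By (11), $\mathcal L\circ(I-T)\circ\mathcal F^{-1}$ has the form $(q,g)\mapsto(\tilde h(q,g),g)$, and $\tilde h(q,0)=h(z+q)$. Thus $\det Dh=\det(I-DT)=1+O(\theta)$. Together with (13), (14) and $h(z)=0$, this proves both assertions. ∎

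## 4. MOMENTUM DISTRIBUTION AT LARGE TIMES

We first show that a state orthogonal to $\mathcal H_a$ leaves the region $|P|\le e^{at}$.

**Proposition 1.** *If $a>0$ and $\psi\in L^2(X)$ is orthogonal to $\mathcal H_a$, then $E_t(a)\psi\to0$.*

*Proof.* Let $k_t$ be the probability density on $\mathbb R^n$ proportional to $\exp(-e^{at}|z|)$. Its Fourier transform is $(1+e^{-2at}|p|^2)^{-(n+1)/2}$. So the operator $Q_t\chi=U_t^*(k_t*U_t\chi)$ satisfies

$$2^{-(n+1)/2}E_t(a)\le Q_t\le I.\tag{15}$$

For $\chi\ge0$, the function $w=k_t*U_t\chi$ satisfies $w(z')\le\exp(e^{at}|z-z'|)\,w(z)$ everywhere. Since $Q_t\chi(x)=J_t(x)^{1/2}w(\Phi_tx)$, every pair $x\sim_ay$ satisfies

$$Q_t\chi(y)=\big(\Delta(x,y)^{1/2}+o(1)\big)\,Q_t\chi(x).\tag{16}$$

Let $\chi_\infty$ be a weak limit of $Q_t\chi$ along a sequence of times tending to infinity. By Mazur's lemma, convex combinations of later and later terms converge to $\chi_\infty$ in norm, and a subsequence converges almost everywhere. All terms are nonnegative, so (16) passes to these combinations. Therefore $\mathbf 1_X\chi_\infty\in\mathcal H_a$.

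Splitting $\psi$ into four nonnegative parts and passing to subsequences gives the same conclusion for every weak limit of $Q_t\psi$. Hence $\langle\psi,Q_t\psi\rangle\to0$, and (15) finishes the proof. ∎

**Proposition 2.** *If $a_0\ge0$ and $\psi\in\mathcal H_{a_0}$, then $E_t(b)\psi\to\psi$ for every $b>a_0$.*

*Proof.* We may assume $\psi\ge0$ and $\|\psi\|=1$. We first take integer times. Let $\rho_t=(U_t\psi)^2$. This is the density of $Z_t=\Phi_tZ_0$, where $Z_0$ has density $\psi^2$. Call $b>0$ *admissible* if

$$\sup_{|q|\le e^{-bt}}d_{TV}(Z_t+q,Z_t)\to0.$$

For nonnegative unit vectors $u,v\in L^2$ we have $\|u-v\|_2^2\le\|u^2-v^2\|_1\le2\|u-v\|_2$. Admissibility is therefore equivalent to

$$\sup_{|q|\le e^{-bt}}\|U_t\psi(\cdot+q)-U_t\psi\|\to0.\tag{17}$$

The average of $|e^{iq\cdot p}-1|^2$ over $|q|\le r$ is bounded below by a positive constant for $|p|\ge1/r$. So (17) implies $E_t(b)\psi\to\psi$.

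By (4) and the density of $H^1$, all $b>C_0$ are admissible. Let $b_*$ be the infimum of the admissible numbers. We suppose that $b_*>a_0$ and construct a smaller admissible number. The idea is that (6) gives approximate translation invariance in the strongly contracted directions, while invariance at an earlier time gives it in the others.

Choose $a$ and $c$, and then $\kappa\in(0,1)$, so that

$$\max(a_0,\tfrac23b_*)<a<c<b_*,\qquad\kappa(3\ln L+2a)<a/2.\tag{18}$$

Then choose $b$ close enough to $b_*$, and $b'$, so that

$$b_*<b<\tfrac32a,\qquad\max\{a,\ (1-\kappa)b+\kappa c\}<b'<b_*.\tag{19}$$

Thus $b$ is admissible. We prove that $b'$ is admissible too.

Fix $\eta>0$. By the theorems of Egorov and Lusin, there is a uniform set $K$ with $\int_K\psi^2\ge1-\eta$ on which $\psi$ is positive and continuous. We take it disjoint from the null set $S$ in (6). Write $K_t=\Phi_tK$ and $Z=Z_t$, with $t$ large.

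*Step 1. Redistribution among trajectories with a common future.* Given $Z$, let $Z'$ be uniform in $B(Z)$. We claim that $s=s(t)$ can be chosen so that

$$d_{TV}(Z',Z)\le\eta+O(\theta).\tag{20}$$

Lemma 2(a) and the symmetry of the metric give, for every $z'$,

$$\int_{K_t\cap B(z')}\frac{dz}{|B(z)|}\le1+O(\theta).\tag{21}$$

So the distribution of $Z'$, restricted to the event $Z\in K_t$, has density at most $2\max_{K_t}\rho_t$. It is supported within distance one of $K_t$. Both facts hold for every $s$. By Lusin's theorem, there is a compact set $K'$, independent of $s$ and disjoint from $\Phi_tS$, on which $\rho_t$ is continuous and for which

$$\Pr(Z\in K_t,\ Z'\notin K')\le\theta.$$

Suppose that $(z,z')\in K_t\times K'$ satisfies $\operatorname{dist}_{t,s}(z,z')\le1$ for all $s$. The corresponding initial points are related by $\sim_{a_0}$, and both are regular by Lemma 1. Then (6) gives

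$$\frac{\rho_t(z)}{\rho_t(z')}=\prod_{u\ge t}\frac{|\det Df_u(\Phi_{t,u}z)|}{|\det Df_u(\Phi_{t,u}z')|}=1+O(e^{-at})<1+\theta.$$

The compact sets

$$\{(z,z')\in K_t\times K':\ \operatorname{dist}_{t,s}(z,z')\le1,\ \ \rho_t(z)\ge(1+\theta)\rho_t(z')\}$$

therefore decrease with $s$ and have empty intersection. Fix an $s$ for which this set is empty.

By (21), the distribution of $Z'$ restricted to the event $\{Z\in K_t,\ Z'\in K'\}$ now has density at most $(1+O(\theta))\rho_t$. This event has probability at least $1-\eta-\theta$, which proves (20).

*Step 2. A shift at an earlier time.* Put $m=\lceil\kappa t\rceil$ and $t'=t-m$. Let $\xi$ and $\zeta$ be uniform in the balls about zero of radii $e^{-bt'}$ and $e^{-bt}$, independent of each other and of $(Z,Z')$. Define

$$W=\Phi_{t',t}\big(\Phi_{t',t}^{-1}Z'+\xi\big)+\zeta.$$

By (20) and the admissibility of $b$, used at times $t'$ and $t$,

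$$d_{TV}(W,Z)\le\eta+o(1).\tag{22}$$

Condition on $Z=z\in K_t$, and let $A=A(t,t')$ along the trajectory through $z$. The estimates below are uniform in $z$.

The maps $\Phi_{t',t}^{\pm1}$ are $L^m$-Lipschitz, and $\|D^2\Phi_{t',t}\|\le L^{2m}$. Also $|Z'-z|\le e^{-at}$ and $|\xi|\le e^{-at+am}$. Taylor's formula and (18) give

$$|W-Z'-A\xi-\zeta|\le L^{2m}\big(L^me^{-at}+|\xi|\big)|\xi|\le2L^{3m}e^{2am-2at}=o(e^{-3at/2}).$$

By Lemma 2(b),

$$W=z+h(Z')+A\xi+\zeta+O(e^{-3at/2}),\tag{23}$$

where the error does not depend on $\zeta$.

We use an elementary fact. If $C$ is a symmetric convex body and $q\in\tau C$ with $\tau<1$, then $C\cap(C+q)\supset(1-\tau)C$. So translation by $q$ changes the uniform distribution on $C$ by at most $n\tau$ in total variation.

Since $b<3a/2$, this fact applied to $\zeta$ removes the error in (23) at cost $o(1)$. By Lemma 2(b), the conditional distribution of $W$ is then within $o(1)$ of the distribution of

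$$z+V+A\xi+\zeta,\tag{24}$$

where $V$ is uniform in $C(z)$ and independent of $\xi,\zeta$.

*Step 3. Invariance under larger shifts.* Let $|q|\le e^{-b't}$. Split $q=\pi_tq+(I-\pi_t)q$, using the number $c$ from (18). By (11), $c>a$ and (19),

$$\sup_{u\ge t}e^{au}|A(u,t)\pi_tq|\le e^{(a-b')t+o(t)}\to0,$$

$$e^{bt'}|A^{-1}(I-\pi_t)q|\le\omega_t^2\,e^{bt'+cm-b't}\to0.$$

The first estimate allows $\pi_tq$ to be absorbed into $V$ in (24) at cost $o(1)$. The second allows $(I-\pi_t)q$ to be absorbed into $A\xi$. Averaging over $z$ gives $d_{TV}(W+q,W)\le\eta+o(1)$. With (22), we obtain

$$\sup_{|q|\le e^{-b't}}d_{TV}(Z+q,Z)\le3\eta+o(1).$$

The number $b'$ does not depend on $\eta$, so it is admissible. This contradicts $b'<b_*$ and proves the proposition at integer times.

For real $t$, choose $b_1\in(a_0,b)$. At time $\lfloor t\rfloor$, the state has momenta at most $e^{b_1t}$, up to an error $o(1)$ in norm. The remaining evolution is bounded on $H^1$, so it sends only a part of norm $O(e^{(b_1-b)t})$ of this truncated state beyond $e^{bt}$. ∎

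*Proof of the Theorem.* Let $a>0$ not be an eigenvalue of $\Lambda$. Then $\bigcup_{a_0<a}\mathcal H_{a_0}$ is dense in $\mathcal H_a$. Propositions 1 and 2 give

$$E_t(a)\psi\to\mathbf 1_{[0,a]}(\Lambda)\psi,\qquad\psi\in L^2(X).\tag{25}$$

There are at most countably many eigenvalues, and for $a>\ln L$ the limit is $\psi$. Uniform approximation of $\varphi$ on $[0,1+\ln L]$ by step functions now gives (7).

By Lemma 1, multiplication by any bounded Borel function of the exponents preserves each $\mathcal H_a$. Hence $\Lambda,\lambda_1,\dots,\lambda_n$ commute and have a joint spectral measure.

Fix rational numbers $0\le a<b$, and let $Y\subset X$ be the set where no $-\lambda_i$ lies in $(a,b]$. By Lemma 1, the relations $\sim_a$ and $\sim_b$ agree on $Y$. Therefore $\mathbf 1_Y\mathbf 1_{(a,b]}(\Lambda)=0$. Taking all such pairs $a,b$ shows that the joint spectral measure is carried by the set where $\Lambda\in\{0,-\lambda_1,\dots,-\lambda_n\}$. This is the identity in (8).

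For the inequality, let $Y\subset X$ instead be the set where $\sum\lambda_i<-nb$, and take $c\in(a,b)$. If $K\subset Y$ is uniform, then $|\Phi_tK|\le\omega_t^ne^{-nbt}|K|$. Bounding the operator norm by the Hilbert–Schmidt norm gives

$$\|E_t(c)\mathbf 1_K\|^2\le\text{const}\cdot e^{nct}\,|\Phi_tK|\to0.$$

By density, $E_t(c)\to0$ strongly on $L^2(Y)$. Proposition 2 then forces $\mathbf 1_Y\mathbf 1_{[0,a]}(\Lambda)=0$. Taking all rational $0\le a<b$ proves the inequality. ∎

## 5. LOGISTIC MODEL, VAN DER POL OSCILLATOR AND CHAOTIC ATTRACTORS

The relations (8) often determine $\Lambda$ completely.

**Corollary 1.** *Let $\psi$ be supported on regular points where $\sum_i\lambda_i<0$ and, if $n\ge2$, $\lambda_{n-1}>\frac1n\sum_i\lambda_i$. Then $\Lambda\psi=|\lambda_n|\psi$. If $\psi$ is normalized and $\lambda_n$ is constant on these points, the momentum $p$ measured at time $t$ satisfies*

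$$t^{-1}\ln|p|\to|\lambda_n|\quad\text{in probability}.\tag{26}$$

*Proof.* Among $0,-\lambda_1,\dots,-\lambda_n$, only $-\lambda_n$ satisfies the inequality in (8). ∎

In particular, this applies whenever volume contracts and exactly one exponent is negative.

The models of [2] have polynomial vector fields. For trajectories that stay in a fixed ball, we can cut off $F$ outside a larger ball without changing (2). Any state supported on points with bounded forward trajectories is a norm limit of states of this kind. Since (2) is an isometry, (26) extends to such states.

**Logistic model.** Let $F=\alpha x-\beta x^2+q$ with $\beta>0$ and $\alpha^2+4\beta q>0$. The stable equilibrium has exponent $-\sqrt{\alpha^2+4\beta q}$. By Lemma 1, its whole basin is regular. Every state in the basin therefore obeys (26) with rate $\sqrt{\alpha^2+4\beta q}$.

**Van der Pol oscillator.** For a positive nonlinearity parameter, every nonzero trajectory approaches a trajectory on the hyperbolic limit cycle exponentially. By Lemma 1, it is regular, with exponents $0$ and the negative Floquet exponent $\lambda_2$. Thus (26) holds for every normalized $\psi\in L^2(\mathbb R^2)$.

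**Lorenz system.** Take $\sigma=10$, $r=28$, $b=8/3$. We use three known facts:

* The system has a singular-hyperbolic attractor [14].
* The attractor carries a non-atomic ergodic measure $\mu$ with $\lambda_1>0=\lambda_2>\lambda_3$. Lebesgue almost every point of the basin is generic for $\mu$, meaning that time averages of continuous functions converge to their $\mu$-averages [15].
* Near the attractor there is a continuous, invariant, uniformly contracted line field $E^s$ [16].

We check that generic points are regular. Put $\delta(x)=\operatorname{dist}(F(x),E^s(x))$. If $\delta(x)=0$, the velocity decays exponentially and the trajectory tends to an equilibrium. Such a point is not generic, so $\mu\{\delta=0\}=0$.

Along a generic trajectory, the invariant flag $E^s\subset E^s+\mathbb RF\subset\mathbb R^3$ makes $D\Phi_t$ triangular in orthonormal frames. The first diagonal entry has an exact exponential rate, since its logarithm is the time integral of a continuous function.

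The second entry is $\delta(\Phi_tx)/\delta(x)$. It is bounded above, and its logarithm is Lipschitz in $t$. Suppose it were below $e^{-\varepsilon t}$ at arbitrarily large times $t$. Then $\delta$ would be exponentially small during a fixed fraction of $[0,t]$, contradicting genericity and $\mu\{\delta=0\}=0$. So its rate is zero.

The third entry has an exact rate because $J_t=e^{-41t/3}$. By Lyapunov's criterion [12], a bounded triangular system whose diagonal entries have exact rates is regular, and these rates are its exponents. They are the same at all generic points, so they are the exponents of $\mu$.

Consequently, **every normalized state in the basin of the Lorenz attractor obeys (26) with rate $|\lambda_3|$.** Since $\lambda_1=|\lambda_3|-41/3$, one momentum measurement at a late time gives a consistent estimate of the whole Lyapunov spectrum, and hence of the Kaplan–Yorke dimension.

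**Rössler and Rabinovich–Fabrikant systems.** The numerical spectra reported in [2], including the hyperchaotic one, satisfy the inequalities of Corollary 1. For these models, (26) is conditional on the initial ensemble being supported on regular points with such spectra. We do not prove this hypothesis.

We now turn to the size of a simulator. Let $\mathcal N=(|x|^2+|P|^2-n)/2$ be the total photon number.

**Corollary 2.** *Assume (26), and let the support of $U_t\psi$ stay in a bounded subset of $\mathbb R^n$. The probabilities of the events $|P|\le e^{at}$ and $\mathcal N\le e^{2at}$ both tend to $0$ if $0<a<|\lambda_n|$. Both tend to $1$ if $a>|\lambda_n|$.*

*Proof.* The statement about $P$ is (26). Let $\chi$ be a smooth compactly supported function with $0\le\chi\le1$ that equals one on the bounded set. For $R,R'\ge1$, the quadratic form of $\mathcal N$ gives

$$\|\mathbf 1_{\{|P|>R'\}}\mathbf 1_{\{\mathcal N\le R^2\}}\|+\|\mathbf 1_{\{\mathcal N>R'^2\}}\,\chi\,\mathbf 1_{\{|P|\le R\}}\|\le\text{const}\cdot R/R'.$$

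Take $c$ strictly between $a$ and $|\lambda_n|$. If $a<|\lambda_n|$, use the first term with $R=e^{at}$ and $R'=e^{ct}$. If $a>|\lambda_n|$, use the second with $R=e^{ct}$ and $R'=e^{at}$. ∎

Below the threshold, every state in the truncated space has fidelity tending to zero with the true state.

Extending the cut-off field periodically gives the same threshold for plane waves in a fixed box. Representing the state there with any fixed fidelity in $(0,1)$ takes $(|\lambda_n|+o(1))\,t/\ln2$ qubits per coordinate. With the numerical value $\lambda_3\approx-14.573$ from [2], this is about 21 qubits per coordinate per unit time for the Lorenz system. The statement concerns the wave function in these bases. It does not restrict adaptive bases or the estimation of individual averages.

## 6. INCOMPRESSIBLE FLOWS

Let $F$ be divergence-free and time-periodic on $\mathbb T^n$. By Oseledets' theorem, almost every point is regular. Here $\Delta=1$, so $\mathbf 1_{[0,a]}(\Lambda)$ is the conditional expectation onto the measurable sets that are unions of $\sim_a$-classes.

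For a $C^2$ diffeomorphism, the sets that are unions of $\sim_0$-classes form, modulo null sets, the Pinsker $\sigma$-algebra, which is the largest factor of zero entropy [17, Theorem B]. Let $\Pi$ be the conditional expectation onto this algebra for the period map. Then $\Pi$ is the projection onto $\ker\Lambda$. Thus the states with subexponential momentum growth are exactly those measurable with respect to the zero-entropy factor.

Brué, Colombo and Johansson [10] consider the seminorm

$$\|\psi\|_{\log}^2=\int_{\mathbb T^n}\int_{|q|<1/5}\frac{|\psi(x+q)-\psi(x)|^2}{|q|^n}\,dq\,dx.$$

For bounded initial data of bounded variation, they prove

$$\limsup_{t\to\infty}t^{-1}\|U_t\psi\|_{\log}^2\le C(n)\,\|\psi\|_\infty^2\int|\lambda_n|\,dx.$$

Their bound also covers Sobolev vector fields, which we do not treat. For the fields of Section 2, the limit exists and can be evaluated.

**Corollary 3.** *If $\psi\in L^2(\mathbb T^n)$ and $\|\psi\|_{\log}<\infty$, then*

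$$\lim_{t\to\infty}t^{-1}\|U_t\psi\|_{\log}^2=2|\mathbb S^{n-1}|\,\langle\psi,\Lambda\psi\rangle.\tag{27}$$

*For $n=2$ we have $\Lambda=\lambda_1(x)(I-\Pi)$, and the limit equals*

$$4\pi\int_{\mathbb T^2}\lambda_1(x)\,|\psi-\Pi\psi|^2\,dx.$$

*Proof.* The Fourier symbol of the squared seminorm is $2|\mathbb S^{n-1}|\ln\max(1,|p|)+O(1)$. It therefore suffices to pass to the limit in

$$\langle\psi,\Lambda_t\psi\rangle=\int_0^\infty\|(I-E_t(a))\psi\|^2\,da.$$

On bounded intervals, use (25) and dominated convergence. For $a\ge4C_0$, split $\psi$ at momentum $e^{at/2}$ and apply (4):

$$\|(I-E_t(a))\psi\|\le\|\mathbf 1_{\{|P|>e^{at/2}\}}\psi\|+2e^{-at/4}\|\psi\|.$$

The square of the right side has integral $O(1/t)$, because $\|\psi\|_{\log}<\infty$. This proves (27).

For $n=2$ we have $\lambda_2=-\lambda_1$. By (8), $\Lambda$ then acts as multiplication by $\lambda_1$ on the orthogonal complement of its kernel. Since $\lambda_1$ commutes with $\Pi$, the last formula follows. ∎

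## 7. CONCLUSIONS

The momentum growth rate of a Koopman–von Neumann ensemble converges to the Lyapunov operator, whose spectral subspaces are given by (6). This extends the Gaussian picture of [2] to exact nonlinear evolution, infinite time and all states supported on regular points. It also shows which rates can be observed: zero and the moduli of the negative exponents.

For the logistic, Van der Pol and Lorenz systems, only the strongest contraction rate survives, and it fixes the Fourier and Fock resolution needed to represent the state. For smooth incompressible flows, the same operator gives the exact growth rate of the logarithmic Sobolev norm. The convergence holds for each fixed state, and the proof gives no rate of convergence.
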